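\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_{m}}
\def\HH{\mathcal{H}}
\def\Tb{\overline{T}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{Galois Descent for Brauer Groups of Algebraic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an algebraic torus over a field $k$ of characteristic
zero. We show that a Galois invariant class in the geometric Brauer
group of $T$ need not come from $\Br(T)$, which answers a question of
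Petrov and Skorobogatov. An explicit example has dimension $16$ and
is defined over $\Q(t)$. Among the finitely generated extensions of
$\Q$, $\Q_{p}$, $\R$ and $\C$, we determine exactly those over which
such a torus exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero with algebraic closure
$\bar{k}$, and let $\Gamma=\Gal(\bar{k}/k)$. For a $k$-torus $T$ put
$\Tb=T\times_{k}\bar{k}$. Extension of scalars defines a homomorphism
\[
\rho_{T}:\Br(T)\to \Br(\Tb)^{\Gamma},
\]
whose image is the transcendental Brauer group of $T$. We say that a
class \emph{descends} if it belongs to this image. The target of
$\rho_{T}$ can be read off from the character lattice of $T$, so one
would like to know whether $\rho_{T}$ is always surjective. This is
the question that we settle here.

\medskip

The obstruction to descent is a differential in a Hochschild--Serre
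spectral sequence. Colliot-Th\'el\`ene and Skorobogatov
\cite[p.~220]{CTS} raised the problem of computing it. Demeio
\cite[Theorem 1.1]{Demeio} proved that $\rho_{T}$ is surjective if
$T$ is quasi-trivial, and also if $k$ is a local field or a number
field. Petrov and Skorobogatov \cite[Theorem 4.1]{PS} gave a formula
for the differential, and asked for either a torus on which it is
nonzero or a proof that there is none \cite[Remark 4.2]{PS}.

We show that such tori exist, and that among finitely generated
fields Demeio's theorem holds for number fields only. The full
statement is as follows.

\begin{theorem}\label{main}
Let $F$ be one of the fields $\Q$, $\Q_{p}$, $\R$, $\C$, and let $k$
be a finitely generated extension of $F$ of transcendence degree $d$.
\begin{itemize}
\item For $F=\Q$ or $\Q_{p}$, the map $\rho_{T}$ is surjective for
all $k$-tori $T$ if and only if $d=0$.
\item For $F=\R$ or $\C$, the map $\rho_{T}$ is surjective for all
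$k$-tori $T$ if and only if $d\le 1$.
\end{itemize}
\end{theorem}

The question has a counterpart for semi-direct products
$\Z^{n}\rtimes G$ with $G$ finite. There the second differential was
studied by Charlap and Vasquez \cite{CV}, and Langer and L\"uck
\cite{LL} showed that it can be nonzero for $G=\Z/4$. Results of that
kind do not suffice for tori, because a cohomology class of $G$ may
die under inflation to $\Gamma$. We work instead with a consequence
of descent that can be tested over $k$ itself. An invariant Brauer
class is an alternating pairing on the Tate module of $T$, and if it
descends then the cup squares formed with this pairing are
restricted. In degree one the restriction concerns divisibility in
$\Br(k)$. In degree two it concerns $H^{4}(k,\Q/\Z(1))$, and it
remains effective when $k$ contains all roots of unity.

\medskip

The first restriction leads to a torus defined by a single norm
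equation.

\begin{theorem}\label{explicit}
Let $k=\Q(t)$ and
\[
K=k\left(\sqrt{t},\ \sqrt{(2+\sqrt{2})(3+\sqrt{3})}\right).
\]
Let $T\subset R_{K/k}\Gm\times\Gm$ be the $16$-dimensional torus
$N_{K/k}(x)=w^{2}$. Then $\Br(\Tb)^{\Gamma}$ contains a class of
order two that does not descend.
\end{theorem}

Petrov and Skorobogatov also left open whether the extension class
between the first and second $2$-adic cohomology groups of a torus
can be nonzero (see the introduction of \cite{PS}). By Corollary
\ref{extension class} it is nonzero for this torus. We do not claim
that $16$ is the least possible dimension.

\section{Preliminaries}

Let $T$ be a $k$-torus with character lattice $M$ and cocharacter
lattice $N$. Write $\mu$ for the group of all roots of unity in
$\bar{k}$, so that $\Br(k)=H^{2}(\Gamma,\mu)$. All cochains and
pairings on profinite groups are continuous.

The fundamental group of $\Tb$ is the Tate module
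\[
\Lambda=\varprojlim T[m](\bar{k})=N\otimes\widehat{\Z}(1),
\]
and the identity element of $T$ gives a splitting
$\Pi:=\pi_{1}(T)=\Lambda\rtimes\Gamma$. Multiplication by $m$ on
$\Tb$ induces zero on $H^{j}(\Tb,\Z/m)$ for $j>0$. Hence the
universal pro-covering of $T$ is acyclic, and
\[
H^{*}(T,\mu)=H^{*}(\Pi,\mu),\qquad H^{*}(\Tb,\mu)=H^{*}(\Lambda,\mu).
\]
The Brauer group of a smooth variety is torsion. The Kummer sequence
therefore gives a surjection $H^{2}(T,\mu)\to\Br(T)$ and, as
$\Pic(\Tb)=0$, an isomorphism $H^{2}(\Tb,\mu)\cong\Br(\Tb)$.

A central extension of $\Lambda$ has a commutator pairing
$(x,y)\mapsto\tilde{x}\tilde{y}\tilde{x}^{-1}\tilde{y}^{-1}$, and
this identifies $H^{2}(\Lambda,\mu)$ with the group of alternating
pairings on $\Lambda$ with values in $\mu$. From now on we regard an
element of $\Br(\Tb)^{\Gamma}$ as a $\Gamma$-equivariant alternating
pairing
\[
z:\Lambda\times\Lambda\to\mu .
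\]
It descends exactly when it is the restriction of a class in
$H^{2}(\Pi,\mu)$.

Since $\Pi\to\Gamma$ splits, no nonzero differential of the spectral
sequence
\begin{equation}\label{LHS}
E_{2}^{i,j}=H^{i}(\Gamma,H^{j}(\Lambda,\mu))\Longrightarrow
H^{i+j}(\Pi,\mu)
\end{equation}
ends in the row $j=0$. Also $H^{1}(\Lambda,\mu)=M\otimes\Q/\Z$. Thus
\begin{equation}\label{criterion}
z\text{ descends}\iff d_{2}(z)=0\text{ in }
H^{2}(\Gamma,M\otimes\Q/\Z).
\end{equation}
We will mostly use descent through the following lemma.

\begin{lemma}\label{Heisenberg}
If $z$ descends, then for some $m$ there is a central extension of
profinite groups
\[
1\to\mu_{m}\to\HH\to\Lambda\to 0
\]
with commutator pairing $z$, and a continuous action of $\Gamma$ on
$\HH$ inducing the given actions on $\mu_{m}$ and $\Lambda$.
\end{lemma}
\Proof
For some $m$ the class $z$ comes from $H^{2}(\Pi,\mu_{m})$, that is,
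from an extension $\widetilde{\Pi}$ of $\Pi$ by $\mu_{m}$. Let $\HH$
and $\widetilde{\Gamma}$ be the preimages of $\Lambda$ and $\Gamma$.
The subgroup $\mu_{m}$ is central in $\HH$, so the conjugation action
of $\widetilde{\Gamma}$ on $\HH$ factors through $\Gamma$.
\qed
\medskip

In looking for examples we are free to enlarge $k$ by a finite
extension.

\begin{lemma}\label{Weil}
Let $k'/k$ be a finite extension, $T'$ a $k'$-torus and
$T=R_{k'/k}T'$. If $\rho_{T}$ is surjective, then so is $\rho_{T'}$.
\end{lemma}
\Proof
The Tate module of $T$ is induced from that of $T'$. Given an
invariant class $z'$ for $T'$, the orthogonal sum of its conjugates
is an element $z\in\Br(\Tb)^{\Gamma}$. Lift $z$ to $\Br(T)$, extend
scalars to $k'$, and restrict to the direct factor $T'$ of $T_{k'}$.
The result is a lift of $z'$.
\qed
\medskip

Section \ref{squares} derives the two restrictions on cup squares
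from Lemma \ref{Heisenberg}. We apply the first in Section
\ref{arithmetic} and the second in Section \ref{geometric}. The proof
of Theorem \ref{main} is completed in Section \ref{general}.

\section{Structure of the cup squares}\label{squares}

This section contains the group cohomology that we need. The cup
product formed with a pairing $z$ is denoted by $\cup_{z}$.

\medskip

We begin in degree one. Formula (\ref{quadratic}) below is due to
Zarhin \cite{Zarhin}; see also \cite[\S 2]{PR}.

\begin{lemma}\label{degree one}
Suppose that $z$ descends, and let $a\in H^{1}(\Gamma,\Lambda)$
satisfy $na=0$. Then
\[
\binom{n}{2}\,a\cup_{z}a\in n\Br(k).
\]
\end{lemma}
\Proof
Take $\HH$ as in Lemma \ref{Heisenberg} and let
$\Delta:H^{1}(\Gamma,\Lambda)\to H^{2}(\Gamma,\mu_{m})$ be the
connecting map. If $\tilde{a}:\Gamma\to\HH$ lifts a cocycle $a$, then
$\Delta(a)$ is represented by
\[
(g,h)\mapsto \tilde{a}(g)\cdot g\tilde{a}(h)\cdot\tilde{a}(gh)^{-1}.
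\]
For two cocycles $a$ and $b$, lift $a+b$ to $\tilde{a}\tilde{b}$.
Moving $\tilde{b}(g)$ past $g\tilde{a}(h)$ in the resulting
expression introduces the central factor $z(b(g),ga(h))$. Hence
\begin{equation}\label{quadratic}
\Delta(a+b)=\Delta(a)+\Delta(b)+b\cup_{z}a .
\end{equation}
Induction gives $\Delta(na)=n\Delta(a)+\binom{n}{2}\,a\cup_{z}a$.
The left side is zero when $na=0$, and it remains to map this
equation to $\Br(k)$.
\qed
\medskip

In degree two we use the pentagon computation that Eilenberg and
Mac~Lane \cite{EM} introduced for extensions with nonabelian kernel.

\begin{lemma}\label{degree two}
Suppose that $z$ descends. Then $\alpha\cup_{z}\alpha=0$ in
$H^{4}(\Gamma,\mu)$ for every $\alpha\in H^{2}(\Gamma,\Lambda)$.
\end{lemma}
\Proof
Take $\HH$ as in Lemma \ref{Heisenberg}. Represent $\alpha$ by a
cocycle and lift it to $u:\Gamma\times\Gamma\to\HH$. By the cocycle
identity there is a cochain $\phi$ with values in $\mu_{m}$ such that
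\begin{equation}\label{phi}
f u(g,h)\cdot u(f,gh)=\phi(f,g,h)\cdot u(f,g)\cdot u(fg,h).
\end{equation}
For $f,g,h,l\in\Gamma$ put
\begin{align*}
U&=fg\,u(h,l)\cdot f u(g,hl)\cdot u(f,ghl),\\
V&=u(f,g)\cdot u(fg,h)\cdot u(fgh,l).
\end{align*}
Apply (\ref{phi}) to the first two factors of $U$, then to the last
two, and then to the first two again. This gives
\[
U=f\phi(g,h,l)\cdot\phi(f,gh,l)\cdot\phi(f,g,h)\cdot V.
\]
Alternatively, apply (\ref{phi}) to the last two factors, interchange
$fg\,u(h,l)$ and $u(f,g)$, and apply (\ref{phi}) to the last two
factors once more. This gives
\[
U=\phi(f,g,hl)\cdot z\bigl(fg\,\alpha(h,l),\alpha(f,g)\bigr)
\cdot\phi(fg,h,l)\cdot V.
\]
Comparing the two expressions we find, in additive notation, that
$d\phi=-\alpha\cup_{z}\alpha$.
\qed
\medskip

Next we construct pairings with a prescribed cup square. For a finite
group $G$, let $IG$ be the augmentation ideal of $\Z G$ and let
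$\iota\in H^{1}(G,IG)$ be the class of the cocycle $g\mapsto g-1$.
The cocycles in the following proof are those of Staic's symmetric
cohomology \cite{Staic}. For $n=2$ they are invariant two-graphs,
whose cohomology classes were studied by Cameron \cite{Cameron}.

\begin{lemma}\label{pairing}
Let $G$ be a finite group and suppose that $\omega\in H^{2}(G,\Z/n)$
restricts to zero on each subgroup of order two. Then there is a
$G$-invariant alternating pairing $z_{\omega}:IG\times IG\to\Z/n$
with $\iota\cup_{z_{\omega}}\iota=\omega$.
\end{lemma}
\Proof
In the central extension defined by $\omega$, every involution of $G$
lifts to an involution. So there is a set-theoretic section $s$ with
$s(1)=1$ and $s(g^{-1})=s(g)^{-1}$ for all $g$. The function
\[
c(f,g,h)=s(f^{-1}g)\,s(g^{-1}h)\,s(h^{-1}f)\in\Z/n
\]
is the homogeneous form of the cocycle $s(g)s(h)s(gh)^{-1}$, which
represents $\omega$. It is invariant under left translation. By the
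choice of $s$, it vanishes when two arguments agree, and
$c(1,h,g)=-c(1,g,h)$.

The elements $g-1$ with $g\ne 1$ form a basis of $IG$, so
$z_{\omega}(g-1,h-1)=c(1,g,h)$ defines an alternating pairing. The
cocycle identity for $(1,f,g,h)$ yields
\[
z_{\omega}(g-f,h-f)=c(1,g,h)+c(1,f,g)-c(1,f,h)=c(f,g,h).
\]
It follows that $z_{\omega}$ is $G$-invariant. Finally,
$\iota\cup_{z_{\omega}}\iota$ is represented by
\[
z_{\omega}(g-1,gh-g)=z_{\omega}(g-1,gh-1)=s(g)s(h)s(gh)^{-1}.
\]
\qed

\section{Fields of arithmetic type}\label{arithmetic}

Here we treat extensions of $\Q$ and $\Q_{p}$, by applying Lemma
\ref{degree one} to the Kummer class of a rational torsion point.

\medskip

Let $n$ be even and assume that $k$ contains a primitive $n$-th root
of unity $\zeta$, which we use to identify $\mu_{n}$ with $\Z/n$. For
a finite Galois extension $K/k$ with group $G$, let
$T_{K,n}\subset R_{K/k}\Gm\times\Gm$ be defined by
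\[
N_{K/k}(x)=w^{n}.
\]
Its character group is the quotient of $\Z G\oplus\Z$ by the
primitive vector $(\sum g,-n)$. So $T_{K,n}$ is a torus of dimension
$|G|$.

\begin{theorem}\label{norm torus}
Suppose that $\omega\in H^{2}(G,\Z/n)$ restricts to zero on each
subgroup of order two, and let $b\in\Br(k)$ be its inflation. If
$\frac{n}{2}b\notin n\Br(k)$, then for $T=T_{K,n}$ there is a class
in $\Br(\Tb)^{\Gamma}$ that is killed by $n$ and does not descend.
\end{theorem}
\Proof
We have $(R_{K/k}\Gm)(\bar{k})=\Z G\otimes\bar{k}^{*}$, and the norm
is induced by the augmentation. If $(x,w)\in T[n](\bar{k})$, then $x$
lies in $\Z G\otimes\mu_{n}$ and has norm $w^{n}=1$. Projection to
$x$ thus gives a $\Gamma$-homomorphism
\[
q:\Lambda\to T[n](\bar{k})\to IG\otimes\mu_{n}=IG/n.
\]
Let $z$ be the pullback along $q$ of the pairing $z_{\omega}$ of
Lemma \ref{pairing}, viewed as taking values in $\mu_{n}$. It is
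equivariant because $\zeta\in k$, so $z\in\Br(\Tb)^{\Gamma}$.

The point $P=(1,\zeta)\in T(k)$ has order $n$. Its image $a$ under
the Kummer homomorphism $T(k)\to H^{1}(\Gamma,\Lambda)$ therefore
satisfies $na=0$. Put $x_{0}=1\otimes\zeta\in\Z G\otimes\mu_{n}$ and
choose $w_{0}\in\bar{k}$ with $w_{0}^{n}=\zeta$. Then $(x_{0},w_{0})$
lies in $T(\bar{k})$ and is an $n$-th root of $P$. Hence $q_{*}(a)$
is represented by $g\mapsto(g-1)\otimes\zeta$, so it is the inflation
of $\iota$ modulo $n$. By Lemma \ref{pairing},
\[
a\cup_{z}a=b.
\]
Now $nb=0$ and $\binom{n}{2}\equiv\frac{n}{2}\pmod{n}$. By Lemma
\ref{degree one} the class $z$ does not descend.
\qed
\medskip

We check the hypothesis on $b$ by taking a residue. As usual $(u,v)$
denotes the class of a quaternion algebra.

\begin{lemma}\label{residue}
Let $\kappa$ be a field of characteristic zero, and let
$u,\zeta\in\kappa^{*}$ satisfy $\zeta^{n}=1$ and $(u,\zeta)\ne 0$ in
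$\Br(\kappa)$. Then $(u,t)\notin n\Br(\kappa((t)))$.
\end{lemma}
\Proof
The residue map $\Br(\kappa((t)))\to H^{1}(\kappa,\Q/\Z)$ sends
$(u,t)$ to the character $\chi_{u}$ of $\kappa(\sqrt{u})/\kappa$. If
$(u,t)$ were divisible by $n$, we would have $\chi_{u}=n\psi$ for
some character $\psi$. The bilinearity of
$H^{1}(\kappa,\Q/\Z)\times\kappa^{*}\to\Br(\kappa)$ would then give
$(u,\zeta)=\chi_{u}\cup\zeta=\psi\cup\zeta^{n}=0$.
\qed
\medskip

\noindent{\bf Proof of Theorem \ref{explicit}:}
Let $\theta=(2+\sqrt{2})(3+\sqrt{3})$. For the three nontrivial
automorphisms $\sigma$ of $\Q(\sqrt{2},\sqrt{3})$, which fix
$\sqrt{3}$, $\sqrt{2}$ and $\sqrt{6}$ respectively, we have
$\sigma(\theta)/\theta=v^{2}$ with
\[
v=\sqrt{2}-1,\qquad v=\frac{\sqrt{3}-1}{\sqrt{2}},\qquad
v=\frac{(\sqrt{2}-1)(\sqrt{3}-1)}{\sqrt{2}}.
\]
In each case $v\,\sigma(v)=-1$. Consequently $\Q(\sqrt{\theta})/\Q$
is Galois of degree eight and every lift of such a $\sigma$ has order
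four, so its group is the quaternion group $Q_{8}$. Thus
$G=\Gal(K/k)=Q_{8}\times\Z/2$, and every involution of $G$ fixes
$\sqrt{3}$.

The class $\omega=\chi_{3}\cup\chi_{t}\in H^{2}(G,\Z/2)$ therefore
vanishes on all subgroups of order two. Its inflation is $b=(3,t)$.
Since $3$ is not a sum of two rational squares, $(3,-1)\ne0$ in
$\Br(\Q)$, and $b\notin 2\Br(k)$ by Lemma \ref{residue}. Now apply
Theorem \ref{norm torus} with $n=2$.
\qed

\begin{corollary}\label{extension class}
For the torus of Theorem \ref{explicit}, the truncation in degrees
$[1,2]$ of the $2$-adic cohomology complex of $\Tb$ defines a nonzero
class in
$\operatorname{Ext}^{2}_{\Gamma}(H^{2}(\Tb,\Z_{2}),H^{1}(\Tb,\Z_{2}))$.
\end{corollary}
\Proof
The groups $H^{j}(\Tb,\Z_{2})$ are torsion-free. If the class were
zero, the truncation would therefore also split with coefficients
$\mu_{2}$, and $d_{2}$ would vanish on $H^{2}(\Tb,\mu_{2})^{\Gamma}$.
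By (\ref{criterion}) every invariant class of order two would
descend.
\qed

\begin{theorem}\label{arithmetic theorem}
Let $k$ be finitely generated of transcendence degree $d\ge1$ over
$F=\Q$ or $\Q_{p}$. Then $\rho_{T}$ fails to be surjective for some
$k$-torus $T$.
\end{theorem}
\Proof
Choose a closed point on a smooth $F$-variety with function field
$k$. Let $F'$ be its residue field and let $t_{1},\dots,t_{d}\in k$
be local parameters. Let $E$ be $F'(\sqrt{-1})$ if $F=\Q_{p}$, and a
nonarchimedean completion of $F'(\sqrt{-1})$ if $F=\Q$. Expansion in
power series gives an embedding
\[
k\subset\kappa((t_{d})),\qquad \kappa=E((t_{1}))\cdots((t_{d-1})).
\]
Let $\zeta$ generate the group of $2$-power roots of unity of $E$,
and let $n\ge 4$ be its order. Then $\zeta$ is not a square in $E$.
As the Hilbert symbol is nondegenerate, there is $u\in E^{*}$ with
$(u,\zeta)\ne0$ in $\Br(E)$. The squares are open in $E^{*}$, so we
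may take $u\in F'(\sqrt{-1})$. The map $\Br(E)\to\Br(\kappa)$ is
injective, and hence $(u,\zeta)\ne 0$ in $\Br(\kappa)$.

By Lemma \ref{Weil} we may replace $k$ by its finite extension
$k(\zeta,u)\subset\kappa((t_{d}))$. Let $b\in\Br(k)$ be the symbol of
degree $n$ formed from $u$ and $t_{d}$. Then
$\frac{n}{2}b=(u,t_{d})$, and this is not in $n\Br(k)$ by Lemma
\ref{residue}.

The class $b$ is inflated from some $\omega_{0}\in H^{2}(G_{0},\Z/n)$,
with $G_{0}$ a finite quotient of $\Gamma$. For each finite quotient
$G$ of $\Gamma$ lying over $G_{0}$, let $S_{G}$ be the set of
involutions of $G$ with nontrivial image in $G_{0}$. These finite
sets form an inverse system. Its limit is empty, because $\Gamma$ has
no involutions when $\sqrt{-1}\in k$, by the Artin--Schreier theorem.
So $S_{G}$ is empty for some $G$. The inflation of $\omega_{0}$ to
this $G$ vanishes on all subgroups of order two, and Theorem
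\ref{norm torus} applies.
\qed

\section{Fields of geometric type}\label{geometric}

We turn to fields containing $\C$. Their Brauer groups are divisible
by the Merkurjev--Suslin theorem, so Lemma \ref{degree one} gives no
information. We first use Lemma \ref{degree two} to find an example
over a field of Laurent series in four variables, and then transport
it to function fields of dimension at least two.

\medskip

For $j=1,2$ let $G_{j}=\Z/4\times\Z/2$, and let
$x_{j},y_{j}\in H^{1}(G_{j},\Z/2)$ be the two coordinates modulo $2$.
The character $x_{j}$ vanishes on every involution. Lemma
\ref{pairing} thus provides invariant alternating pairings $z_{j}$ on
$IG_{j}$, with values in $\Z/2$, such that
$\iota_{j}\cup_{z_{j}}\iota_{j}=x_{j}y_{j}$. Throughout this section
\[
G=G_{1}\times G_{2},\qquad N=IG_{1}\otimes IG_{2},\qquad
M=\Hom(N,\Z),\qquad z=z_{1}\otimes z_{2}.
\]
The pairing $z:N\times N\to\Z/2=\mu_{2}$ is invariant and symmetric,
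and $z(v,v)=0$ for every pure tensor $v$. Hence it is alternating.

Given a field $k\supset\C$ and a Galois extension $K/k$ with group
$G$, let $T_{K}$ be the $k$-torus split by $K$ with cocharacter
lattice $N$. Using the roots of unity $e^{2\pi i/m}$, we identify its
Tate module with $\Lambda=N\otimes\widehat{\Z}$. Then $z$ becomes an
invariant Brauer class on $\Tb_{K}$. Let
\[
e\in H^{2}(G,M\otimes\mu)
\]
be the value of $d_{2}$ on $z$ in the spectral sequence of
$\Lambda\rtimes G$ with trivial coefficients $\mu\subset\C^{*}$. This
class does not depend on $K$.

\begin{lemma}\label{Hilbert 90}
The class $z$ descends to $T_{K}$ if and only if $e$ maps to zero in
$H^{2}(G,M\otimes K^{*})$.
\end{lemma}
\Proof
By naturality and (\ref{criterion}), $z$ descends if and only if $e$
inflates to zero in $H^{2}(\Gamma,M\otimes\mu)$. This group is
isomorphic to $H^{2}(\Gamma,M\otimes\bar{k}^{*})$, since
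$\bar{k}^{*}/\mu$ is uniquely divisible. By Hilbert's Theorem 90 the
inflation
$H^{2}(G,M\otimes K^{*})\to H^{2}(\Gamma,M\otimes\bar{k}^{*})$ is
injective.
\qed
\medskip

Let $k_{0}=\C((t_{1}))((t_{2}))((t_{3}))((t_{4}))$ and
$K_{0}=k_{0}(t_{1}^{1/4},t_{2}^{1/2},t_{3}^{1/4},t_{4}^{1/2})$, and
identify $\Gal(K_{0}/k_{0})$ with $G$.

\begin{lemma}\label{Laurent}
The image of $e$ in $H^{2}(G,M\otimes K_{0}^{*})$ is nonzero.
\end{lemma}
\Proof
Put $\alpha=\iota_{1}\cup\iota_{2}\in H^{2}(G,N)$. By graded
commutativity,
\[
\alpha\cup_{z}\alpha=(\iota_{1}\cup_{z_{1}}\iota_{1})
(\iota_{2}\cup_{z_{2}}\iota_{2})=x_{1}y_{1}x_{2}y_{2}
\in H^{4}(G,\Z/2).
\]
The absolute Galois group of $k_{0}$ is $\Gamma=\widehat{\Z}^{4}$,
and the four factors inflate to a basis of $H^{1}(\Gamma,\Z/2)$.
Their product therefore generates $H^{4}(\Gamma,\mu_{2})=\mu_{2}$,
which injects into $H^{4}(\Gamma,\mu)=\mu$. By Lemma \ref{degree two},
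applied to the image of $\alpha$ in $H^{2}(\Gamma,\Lambda)$, the
class $z$ does not descend to $T_{K_{0}}$. Now use Lemma
\ref{Hilbert 90}.
\qed
\medskip

To pass from $K_{0}$ to another extension $K$ we need only an
equivariant homomorphism $K^{*}\to K_{0}^{*}$ fixing the constants.
We build it from the permutation module of divisors, as is done for
generic extensions in the study of negligible classes by Merkurjev
and Scavia \cite{MS}. The variety in the next lemma is of
Godeaux--Serre type.

In dimension two we need the Noether--Lefschetz theorem of Ravindra
and Srinivas \cite[Theorem 1]{RS}, in the following form. Let $W$ be
a smooth complex projective threefold and $f:W\to\PP^{r}$ a finite
morphism such that $(f_{*}\omega_{W})(1)$ is globally generated. If
$Y$ is the preimage of a very general hyperplane, then
$\Pic(W)\to\Pic(Y)$ is an isomorphism.

\begin{lemma}\label{cover}
Let $X$ be a smooth connected complex projective variety of dimension
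$d\ge2$. There are a finite extension $K$ of $\C(X)$, a faithful
action of $G$ on $K$ over $\C(X)$, and a $G$-homomorphism
$K^{*}\to K_{0}^{*}$ that is the identity on $\C^{*}$.
\end{lemma}
\Proof
Let $G\cong\mu_{4}\times\mu_{2}\times\mu_{4}\times\mu_{2}$ act on
$Z=X\times\PP^{4}$ by scaling the last four of the homogeneous
coordinates $s_{0},\dots,s_{4}$. A projective embedding of $Z/G$
gives a finite invariant morphism $f:Z\to\PP^{r}$. Let $W$ be the
preimage of a general linear subspace of codimension three. It is
smooth and connected of dimension $d+1\ge 3$, and
$\Pic(Z)\cong\Pic(W)$ by the Lefschetz hyperplane theorem.

After composing $f$ with a Veronese embedding we may assume that
$(f_{*}\omega_{W})(1)$ is globally generated. Let $Y\subset W$ be the
preimage of a very general hyperplane. This is a smooth connected
$G$-stable variety of dimension $d$. By the Lefschetz theorem if
$d\ge3$, and by the theorem of Ravindra and Srinivas if $d=2$,
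\begin{equation}\label{Picard}
\Pic(Y)\cong\Pic(Z)=\Pic(X)\oplus\Z .
\end{equation}
Being general, $Y$ meets the open set $s_{0}\cdots s_{4}\ne0$, on
which $G$ acts freely. Being cut out by four ample divisors, it meets
every fibre of $Z\to X$. So the projection $\pi:Y\to X$ is
surjective, and $K=\C(Y)$ is a finite extension of $\C(X)$ on which
$G$ acts faithfully.

Let $B\subset\Div(Y)$ be generated by $\pi^{*}\Div(X)$ and the
divisor $s_{0}=0$. Its elements are $G$-invariant. By (\ref{Picard}),
$B$ maps onto $\Pic(Y)$, and a function in $K^{*}$ whose divisor lies
in $B$ belongs to $\C(X)^{*}$. Since $\C^{*}$ is divisible, we can
write $\C(X)^{*}=\C^{*}\times Q$. Define the $G$-module
\[
A=(K^{*}\times B)\big/\{(h,-\dv h): h\in Q\}.
\]
By the two properties of $B$, the map $(h,D)\mapsto\dv h+D$ gives an
exact sequence of $G$-modules
\[
1\to\C^{*}\to A\to\Div(Y)\to 0.
\]

Choose one prime divisor $D$ in each $G$-orbit, and a lift
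$a_{D}\in A$. The stabilizer $G_{D}$ multiplies $a_{D}$ by a
character $\chi_{D}:G_{D}\to\C^{*}$. By Hilbert's Theorem 90 there is
$u_{D}\in K_{0}^{*}$ with $gu_{D}=\chi_{D}(g)u_{D}$ for all
$g\in G_{D}$. The group $A$ is the product of $\C^{*}$ and the free
abelian group on the elements $ga_{D}$, where $g$ runs over
representatives of $G/G_{D}$. Map $\C^{*}$ identically to itself and
$ga_{D}$ to $gu_{D}$. The resulting homomorphism $A\to K_{0}^{*}$ is
equivariant, because $a_{D}$ and $u_{D}$ transform under $G_{D}$ by
the same character. Its composite with $K^{*}\to A$ is the required
map.
\qed

\begin{theorem}\label{geometric theorem}
Let $k$ be finitely generated of transcendence degree $d\ge2$ over
$\C$. Then $\rho_{T}$ fails to be surjective for some $k$-torus $T$.
\end{theorem}
\Proof
Apply Lemma \ref{cover} to a smooth projective model of $k$. The map
$H^{2}(G,M\otimes\mu)\to H^{2}(G,M\otimes K_{0}^{*})$ then factors
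through $H^{2}(G,M\otimes K^{*})$. By Lemma \ref{Laurent} the image
of $e$ in the latter group is nonzero. By Lemma \ref{Hilbert 90}, $z$
does not descend to the torus $T_{K}$ over $K^{G}$. Since $K^{G}$ is
finite over $k$, Lemma \ref{Weil} gives a $k$-torus as required.
\qed

\section{The general case}\label{general}

One family of fields is covered neither by the last two sections nor
by Demeio's theorem, namely the function fields of real and complex
curves.

\begin{lemma}\label{curves}
Suppose that $k(\sqrt{-1})$ has cohomological dimension at most one.
Then $\rho_{T}$ is surjective for every $k$-torus $T$.
\end{lemma}
\Proof
For such a field and any finite $\Gamma$-module $A$, Scheiderer's
Hasse principle \cite{Scheiderer} states that
\[
H^{2}(k,A)\to\prod_{\xi}H^{2}(k_{\xi},A)
\]
is injective. Here $\xi$ runs over the orderings of $k$, of which
there may be none, and $k_{\xi}$ is the real closure.

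Let $z\in\Br(\Tb)^{\Gamma}$ and put $A_{m}=M\otimes\frac{1}{m}\Z/\Z$.
For some $m$, the class $d_{2}(z)$ is the image of an element
$y\in H^{2}(k,A_{m})$. Over $k_{\xi}$ the spectral sequence
(\ref{LHS}) coincides with that of the $\R$-torus having the same
lattice. So $d_{2}(z)$ vanishes over each $k_{\xi}$, by the real case
of \cite[Theorem 1.1]{Demeio}. The Galois groups of the fields
$k_{\xi}$ act on $M$ in only finitely many ways, and the groups
$H^{2}(\Z/2,A_{m})$ are finite. After replacing $m$ by a multiple, we
may therefore assume that $y$ vanishes over every $k_{\xi}$. Then
$y=0$, and $z$ descends by (\ref{criterion}).
\qed
\medskip

\noindent{\bf Proof of Theorem \ref{main}:}
Let $F$ be $\Q$ or $\Q_{p}$. If $d=0$, then $k$ is a number field or
a local field, and every $\rho_{T}$ is surjective by
\cite[Theorem 1.1]{Demeio}. If $d\ge1$, Theorem
\ref{arithmetic theorem} gives a torus for which it is not.

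Let $F$ be $\R$ or $\C$. Then $k(\sqrt{-1})$ is finitely generated of
transcendence degree $d$ over $\C$. If $d\le1$, it has cohomological
dimension at most one by Tsen's theorem, and Lemma \ref{curves}
applies. If $d\ge2$, Theorem \ref{geometric theorem} gives a torus
over $k(\sqrt{-1})$ for which surjectivity fails, and by Lemma
\ref{Weil} it also fails for the Weil restriction to $k$.
\qed

\end{document}
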